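\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\pd}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\g}{\gamma}
\newcommand{\z}{\zeta}
\newcommand{\ii}{^{-1}}
\newcommand{\rkw}{R^{\Kk,\Ww}}
\newcommand{\detF}{{\det}_F}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Oblique Projections and Determinant Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of Scott's formula \cite{Sc} for the
$\z$-curvature of a family of APS-type boundary problems. The computation
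rests on one projection, which can already be seen on an interval.

\subsection{Example: the interval}

Take $D=i\,d/dx$ on $[0,2\pi]$ with the condition $\psi(0)+w\psi(2\pi)=0$.
There are two lines in the space $\mathbb C^2$ of boundary values. One
consists of the boundary values of $\Ker D$, and is the range of an
orthogonal projection $C$. The other consists of the values allowed by the
condition, and is the kernel of an orthogonal projection $P$. For $w\neq-1$
we can project onto the first line along the second, by a matrix $Q$.
Explicitly,
\[
C=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
P=\frac1{1+|w|^2}\begin{pmatrix}1&w\\ \bar w&|w|^2\end{pmatrix},\qquad
Q=\frac1{1+w}\begin{pmatrix}1&w\\1&w\end{pmatrix}.
\]
The proof below identifies the $\z$-connection form as
\[
\Tr\big((2Q-C-P)\,dQ\big)=\pd\log\frac{|1+w|^2}{1+|w|^2}.
\]
Its derivative is the K\"ahler form $dw\wedge d\bar w/(1+|w|^2)^2$ of
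$\mathbb CP^1$.

\subsection{From Quillen to Piazza}

Quillen \cite{Qu} computed the $\z$-curvature for Cauchy--Riemann operators
on a closed surface, and Bismut and Freed \cite{BF} for Dirac operators on
closed manifolds. For fibres with boundary, Piazza \cite{Pi} obtained a
curvature formula in the $b$-calculus from the index theorem of Melrose and
Piazza \cite{MP}. Holonomy in that setting is the subject of recent work of
Nelson \cite{Ne}.

\subsection{Scott on boundary problems}

Scott works on the compact fibres themselves. Let $D$ be a family of
Dirac-type operators parametrized by $Y$, let $C=P(D)$ be its Calder\'on
projection, and let $P$ be a family of projections with $P-C$ smoothing. Put
$\Kk=\ran C$ and $\Ww=\ran P$. The determinant bundle of the boundary
problems $D_P$ has a connection built from boundary data \cite{Sc00}, with
curvature $\rkw$. It also has local $\z$-regularized 1-forms built from the
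interior. The main result of \cite{Sc} (Theorems 1.1 and 6.2 there) compares
the two.

\begin{thm}[Scott]\label{main}
The local $\z$-forms define a connection on $\Det D_P$, and its curvature is
\[
F_\z(D_P)=F_\z(D_C)+\rkw\qquad\text{in }\Omega^2(Y).
\]
The bundle $\Det D_C$ is trivial, and $F_\z(D_C)=d\beta_\z$ for the canonical
global 1-form $\beta_\z$ of \eqref{zetaforms}. The form $\rkw$ is the
degree two relative $\eta$-form $\Tr(R^\Ww-R^\Kk)$.
\end{thm}

\subsection{A shorter computation}

The only earlier proof known to me is that of \cite[\S6.3]{Sc}. It expands a
difference of $\z$-forms into three interior traces, one of which contains the
derivative of the Poisson operator. Each is moved to the boundary by its own
calculation. The results are then recombined, and a further argument disposes
of a leftover trace.

The expansion can be avoided. All the connections involved agree on sections
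which vanish at the boundary, so the whole trace passes to the boundary in one
step. Let $Q$ be the projection onto $\Kk$ along $\Ker P$, let $\na$ be the
connection on boundary sections, and write $\bar Q=I-Q$, and so on. The
boundary form and the relative $\z$-form are then the traces of
\[
Q\na P-C\na Q\qquad\text{and}\qquad \bar Q\na\bar C-\bar P\na\bar Q .
\]
In terms of the smoothing operators $a=Q-C$ and $b=Q-P$, and of
$\dot Q=[\na,Q]$, these two operators are
\[
a\dot Q+\dot Qb\qquad\text{and}\qquad \dot Qa+b\dot Q .
\]
So their traces are equal. The Poisson operator is never differentiated, and
the composition calculus of pseudodifferential boundary operators is not
needed. The argument is in \S\ref{proof}; the sections before it construct
the objects in the theorem.

\subsection{Sources}

The two connections are Scott's. The projection $Q$ and the inverse formula
\eqref{Gh} occur in \cite{Sc}; see also \cite{SW}. Moving a relative trace to
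the boundary by cyclicity is used in those papers, and reductions of this kind
go back at least to Forman \cite{Fo}. Working modulo sections which vanish at
the boundary is standard in extension theory, as in \cite{BFu}. The symmetry
displayed above is a version, for connections, of the symmetry of the
determinant line of a Fredholm pair \cite[\S6]{AM}. Our charts conjugate the
boundary condition, a device used for instance in \cite{DF}.

\subsection{Conventions}\label{conv}

The $\z$-forms are defined in \cite[\S6.2]{Sc} on the stated assumption that
the regularized traces exist. We keep that assumption only for $P=C$: we take
$\beta_\z$ to be defined, as a smooth 1-form. Existence of all the other
$\z$-forms is then proved.

We adjust two details of \cite{Sc}. We give $\beta_\z$ the sign of the
connection form, which is opposite to the sign printed in Theorem 6.2 there.
Also, the charts printed there reach only the points where $D_P$ is
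invertible, so we add charts which cover $Y$. At invertible points our
definitions are Scott's, and \S\ref{unique} shows that these determine the
rest.

\section{Fibrations and Boundary Problems}

\subsection{Bundles and connections}

Let $M\to Y$ be a smooth fibration whose fibre $X$ is compact and connected,
with $\pd X\neq\emptyset$. Let $D$ be a family of Dirac-type operators between
Hermitian bundles $E^\pm\to M$, of product form $\Upsilon(\pd_u+D_{\pd M})$ on
a collar $[0,1)\times\pd M$. Write $\Hh^\pm$ for the bundles over $Y$ of
smooth sections of $E^\pm$ along the fibres, and $\Hh_\pd$ for that of $E^+$
along their boundaries.

Let $\g:\Hh^+\to\Hh_\pd$ be restriction. Define $e:\Hh_\pd\to\Hh^+$ by
$ef=\phi(u)f$, where $\phi$ is a cut-off function on the collar equal to $1$
near $u=0$. A horizontal distribution and connections on $E^\pm$, of product
type on the collar, give connections $\na^M$ on $\Hh^\pm$ and $\na$ on
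$\Hh_\pd$. We have
\begin{equation}\label{compat}
\g e=I,\qquad \g\na^M=\na\g .
\end{equation}
Identities between 1-forms are evaluated on a fixed vector field on $Y$.
\emph{Juxtaposition always means composition}, also for connections. The
derivative of a family is written with a dot. Thus $\dot A=\na A-A\na$ on
$\Hh_\pd$, while $\dot D=\na^MD-D\na^M$ is a family of differential operators.

For smooth families of pseudodifferential operators ($\psi$dos) on the closed
fibres of $\pd M$, write $A\equiv B$ if $A-B$ is a smooth family of smoothing
operators. This relation respects products, adjoints and dots. We use the
usual properties of the fibrewise trace. If $A\equiv0$, then
$\Tr(AB)=\Tr(BA)$ for every $\psi$do $B$, and $d\Tr A=\Tr\dot A$. A family
$F\equiv I$ is invertible wherever it is injective. This is an open set, on
which $F\ii\equiv I$ and the Fredholm determinant satisfies
\begin{equation}\label{dlog}
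d\log\detF F=\Tr(F\ii\dot F).
\end{equation}

\subsection{The Calder\'on projection}

We quote the following classical result (\cite{Se},
\cite[Chapters 9 and 12]{BW}). The operator $D$ extends to an invertible
operator on the double of $X$. The inverse yields a truncated inverse
$G:\Hh^-\to\Hh^+$ and a Poisson operator $K:\Hh_\pd\to\Hh^+$, which depend
smoothly on $y\in Y$ because it does. Both are continuous on smooth sections,
$G$ is bounded from $L^2$ to $H^1$, the operator $C=\g K$ is a $\psi$do of
order zero, and
\begin{equation}\label{green}
DG=I,\qquad GD=I-K\g .
\end{equation}
Since $\g$ is onto, these identities imply
\begin{equation}\label{green2}
DK=0,\qquad KC=K,\qquad C^2=C,\qquad C\g G=0 .
\end{equation}
So $C$ projects onto the Cauchy data $\Kk=\g\Ker D$.

An \emph{APS-type condition} is a family of $\psi$dos with $P^2=P$ and
$P\equiv C\equiv P^*$. This includes the orthogonal projections $P\equiv C$
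used in \cite{Sc}, and if $P$ qualifies then so does $C$. The boundary problem
$D_P$ is the restriction of $D$ to $\Ker(P\g)$. In particular $G=D_C\ii$.

\section{Charts on the Determinant Bundle}

Put $\Ww=\ran P$ and $S=P|_\Kk:\Kk\to\Ww$. This is a Fredholm family, with
parametrix $C|_\Ww$.

We may assume that its index $r$ is zero. Indeed, for $r\neq0$ the determinant
line is defined by adding a constant operator of index $-r$
\cite[\S2]{Sc00}. To do so, adjoin to each fibre $|r|$ disjoint intervals
carrying $i\,d/dx$ and trivial connections, with $P=I$ on them if $r>0$ and
$P=0$ if $r<0$. On an interval \eqref{green} holds with $G$ the antiperiodic
inverse and $Kf$ the mean of the two boundary values. These constant summands
contribute nothing to $\beta_\z$ or to the curvatures of $\Kk$ and $\Ww$.
Nothing below requires the fibre to be connected or of pure dimension.

A chart is specified by a family $h\equiv I$ on $\Hh_\pd$ with $\detF h=1$.
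The main case is $h=I$. Put
\[
P_h=h\ii Ph,\qquad D_h=D_{P_h},\qquad S_h=Ph|_\Kk:\Kk\to\Ww,\qquad
\theta=h\ii\dot h .
\]
Then $\theta\equiv0$ and, by \eqref{dlog},
\begin{equation}\label{theta}
h\ii\na h=\na+\theta,\qquad \Tr\theta=0 .
\end{equation}
Let $U_h\subset Y$ be the set where $S_h$ is invertible. There
$Q=S_h\ii Ph$ is the projection onto $\Kk$ along $\Ker P_h$, so that
\begin{equation}\label{Q}
QC=C,\qquad CQ=Q,\qquad QP_h=Q,\qquad P_hQ=P_h .
\end{equation}
A bar will denote the complementary projection: $\bar Q=I-Q$.

\begin{lem}\label{charts}
The sets $U_h$ are open and cover $Y$. Over $U_h$, $Q$ is a smooth family of
$\psi$dos and $Q\equiv C$.
\end{lem}

\begin{proof}
The family $T=P_h^*P_h+\bar C^*\bar C\equiv I$ has kernel $\Ker S_h$, and
$S_h$ has index zero. So $U_h$ is the open set where $T$ is invertible. By
\eqref{Q}, $Q=T\ii P_h^*P_h\equiv C$.

At a given point $y$, choose a complement $V$ to $\ran S$ in $\Ww$, and a
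smoothing operator $\sigma$ with range $V$ which is injective on $\Ker S$.
Extend $\sigma$ to a smooth family and put $h=I+P\sigma\bar P$. Then
$(h-I)^2=0$, so $\detF h=1$. At $y$ the operator $S_h=S+\sigma\bar P|_\Kk$ is
injective, so $y\in U_h$.
\end{proof}

Over $U_h$ put $G_h=G-KQ\g G$. From \eqref{green}, \eqref{green2} and
\eqref{Q} we get $DG_h=I$, $P_h\g G_h=0$ and
\begin{equation}\label{Gh}
G_hD=I-KQ\g,\qquad \g G_hD=\bar Q\g,\qquad \g GD=\bar C\g .
\end{equation}
Hence $G_h=D_h\ii$.

As in \cite[\S4]{Sc}, the smooth structure of $\Det D_P$ is by definition that
of $\Det S$. It has a frame $\det D_h=\det S_h$ over $U_h$, and on overlaps
\begin{equation}\label{trans}
\det D_h=\detF(S_{h'}\ii S_h)\,\det D_{h'} .
\end{equation}

\section{The Two Connections}

\subsection{The boundary connection}

The bundles $\Kk$ and $\Ww$ have connections $\na^\Kk=C\na C$ and
$\na^\Ww=P\na P$. Over $U_h$ set
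\[
B_h=S_h\ii\na^\Ww S_h-\na^\Kk,\qquad \omega^S_h=\Tr_\Kk B_h .
\]
The endomorphism $B_h$ of $\Kk$ is smoothing, as \eqref{bdry} and \eqref{ab}
will show. Its trace is $\Tr(B_h\Pi)$ for any $\psi$do projection $\Pi$ onto
$\Kk$; by cyclicity the choice does not matter.

With $F=S_{h'}\ii S_h$ we have $B_h=F\ii B_{h'}F+F\ii[\na^\Kk,F]$. Applying
\eqref{dlog} to $FC+\bar C$ gives
\begin{equation}\label{patch}
\omega^S_h-\omega^S_{h'}=d\log\detF(S_{h'}\ii S_h).
\end{equation}
So these forms define a connection, as in \cite{Sc00}. Its curvature is
$\rkw$, equal to $d\omega^S_h$ over $U_h$.

\subsection{The zeta connection}

On $\Hh^+$ define
\begin{equation}\label{domconn}
\na^{P,h}=\na^M+e\,\alpha_h\g,\qquad \alpha_h=\theta+h\ii P\dot Ph .
\end{equation}
For $h=I$ this is Scott's connection $\na^P=\na^M+eP\dot P\g$. In general its
action on boundary values is that of $\na^P$ conjugated by $h$, since
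$\g\na^{P,h}=h\ii(\na+P\dot P)h\g$. On sections of $\Ker P$ we have
$\na+P\dot P=\bar P\na$. Therefore
\begin{equation}\label{bv}
\g\na^{P,h}=\bar P_h(\na+\theta)\g\quad\text{on }\dom D_h,\qquad
\g\na^C=\bar C\na\g\quad\text{on }\dom D_C .
\end{equation}
In particular each connection preserves the corresponding domain. The
logarithmic derivatives of $D_h$ and $D_C$ are
\begin{equation}\label{A}
\begin{aligned}
A_h&=-D(\na^{P,h}G_h-G_h\na^M)=(\dot D-De\,\alpha_h\g)\,G_h,\\
A_C&=-D(\na^{C}G-G\na^M)=(\dot D-De\,C\dot C\g)\,G .
\end{aligned}
\end{equation}
Let $\Delta=D_CD_C^*$ be the Calder\'on Laplacian on $L^2(X,E^-)$, which is
positive and invertible. Write $\Tr_\z A$ for the constant term at $s=0$ of the
meromorphic continuation of $\Tr(\Delta^{-s}A)$. With the convention of
\S\ref{conv}, the $\z$-forms are
\begin{equation}\label{zetaforms}
\omega^\z_h=\Tr_\z A_h\in\Omega^1(U_h),\qquad
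\beta_\z=\Tr_\z A_C\in\Omega^1(Y).
\end{equation}
Apart from linearity, we need one property of the regularization.

\begin{lem}\label{reg}
If $Z:L^2(X,E^-)\to C^\infty(X,E^-)$ is continuous, then $\Tr_\z Z$ exists and
equals $\Tr Z$.
\end{lem}

\begin{proof}
We have $H^1_0\subset\dom D_C^*=\dom\Delta^{1/2}$. The interpolation space
$[L^2,H^1_0]_{1/4}$ is $H^{1/4}$ \cite[Chapter 1, \S11]{LM}, so
$H^{1/4}\subset\dom\Delta^{1/8}$ continuously. The embedding
$H^N\subset H^{1/4}$ is of trace class for large $N$, and hence so is
$\Delta^{1/8}Z$. Thus $\Tr(\Delta^{-s}Z)$ is holomorphic for
$\operatorname{Re}s>-1/8$, and we may set $s=0$.
\end{proof}

\begin{thm}\label{forms}
Over each $U_h$ the form $\omega^\z_h$ exists, and
\[
\omega^\z_h=\beta_\z+\omega^S_h .
\]
\end{thm}

\subsection{Proof of Theorems \ref{forms} and \ref{main}}\label{proof}

\emph{The boundary form.} Compute $\Tr_\Kk$ with the projection $Q$. Since
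$S_hQ=Ph$ and $S_h\ii P=Qh\ii$,
\begin{equation}\label{bdry}
\omega^S_h=\Tr(B_hQ),\qquad B_hQ=Q(\na+\theta)P_h-C\na Q .
\end{equation}

\medskip\noindent
\emph{The interior form.} Put
\[
Z=A_h-A_C=D(\na^CG-\na^{P,h}G_h).
\]
We have $G_h-G=-K(Q-C)\g G$, and both $Q-C$ and $\alpha_h-C\dot C$ are
smoothing. So \eqref{A} shows that $Z=L\g G$, where $L$ is fibrewise
continuous from $L^2(\pd X)$ to $C^\infty(X)$. As $\g G$ is $L^2$-bounded,
Lemma \ref{reg} applies. Hence $\omega^\z_h$ exists and equals
$\beta_\z+\Tr Z$.

If $\g\psi=0$, then $GD\psi=G_hD\psi=\psi$ and $\na^C\psi=\na^{P,h}\psi$, so
$ZD\psi=0$. Taking $\psi$ in the range of $(I-e\g)G_h$ gives
\[
Z=(ZDe)(\g G_h).
\]
Between $L^2$ spaces, $ZDe=L\bar C$ is of trace class and $\g G_h=\bar Q\g G$
is bounded. We may therefore exchange these two factors under the trace. By
\eqref{Gh} and \eqref{bv},
\[
\g G_hZDe=\bar Q\g\,(\na^CG-\na^{P,h}G_h)De
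=\bar Q\big(\bar C\na\bar C-\bar P_h(\na+\theta)\bar Q\big).
\]
Since $\bar Q\bar C=\bar Q$ and $\bar Q\bar P_h=\bar P_h$, we obtain
\begin{equation}\label{int}
\omega^\z_h-\beta_\z=\Tr\big(\bar Q\na\bar C-\bar P_h(\na+\theta)\bar Q\big).
\end{equation}

\medskip\noindent
\emph{Comparison.} The operators $a=Q-C$ and $b=Q-P_h$ are smoothing, and
\eqref{Q} says that $aQ=\bar Qa=0$ and $Qb=b\bar Q=0$. Hence
\begin{equation}\label{ab}
\begin{aligned}
Q\na P_h-C\na Q&=a\na Q-Q\na b=a\dot Q+\dot Qb,\\
\bar Q\na\bar C-\bar P_h\na\bar Q&=\bar Q\na a-b\na\bar Q=\dot Qa+b\dot Q .
\end{aligned}
\end{equation}
The two lines have the same trace. The contributions of $\theta$ to
\eqref{bdry} and \eqref{int} differ by
$\Tr((P_hQ+\bar Q\bar P_h)\theta)=\Tr\theta=0$. This proves
Theorem \ref{forms}.

\medskip
Since $\beta_\z$ is a global form, the $\omega^\z_h$ satisfy the same patching
rule \eqref{patch} as the $\omega^S_h$. They therefore define a connection on
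$\Det D_P$, with curvature $d\beta_\z+\rkw$. For $P=C$ we have $U_I=Y$, so
$\det D_C$ is a global frame. Its connection form is $\beta_\z$, and thus
$F_\z(D_C)=d\beta_\z$. Together with the description of $\rkw$ in
\S\ref{eta}, this proves Theorem \ref{main}. \hfill$\Box$

\appendix
\section{Appendix}

\subsection{The boundary curvature as an eta form}\label{eta}

For completeness we check that $\rkw$ is the relative $\eta$-form of
\cite{Sc02,Sc}; compare \cite[\S5]{Sc00}. Let $R^\Kk$ and $R=R^\Ww$ be the
curvatures of $\na^\Kk$ and $\na^\Ww$, extended by zero on $\Ker C$ and
$\Ker P$. They are $\psi$do-valued 2-forms. Put $J=PhC$ and $J'=S_h\ii P$, so
that $J\equiv J'\equiv P$ and $JJ'=P$.

Square the identity $S_h\ii\na^\Ww S_h=\na^\Kk+B_h$ and take traces. Since
$\Tr_\Kk(B_h\wedge B_h)=0$, this gives
\[
d\omega^S_h=\Tr(J'RJ-R^\Kk).
\]
The operator $J'RJ-R=J'R(J-P)+(J'-P)R$ is smoothing, and by cyclicity its
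trace is $\Tr(R\bar PJ')=0$. Hence $\rkw=\Tr(R^\Ww-R^\Kk)$.

\subsection{The choice of charts}\label{unique}

This subsection is not used in the proof. The charts in \cite[\S4]{Sc} replace
$P$ by $P+P\sigma P$, and hence $S$ by $(I+P\sigma P)S$. The first factor has
index zero, so the product is invertible only where both factors are. Such
charts lie in $U_I$, and the boundary problem on them is still $D_P$.

Our way of continuing the connection outside $U_I$ is forced, in the following
sense. Suppose a rule assigns a smooth connection on $\Det D_P$ to every
family of index zero with $P=P^*$. Suppose that it commutes with pull-back of
the base, and has Scott's form $\omega^\z_I$ over $U_I$. Our rule has these
properties, and there is only one such rule.

To see this, fix $y$ and let $\tau=P\sigma\bar P$ be as in the proof of
Lemma \ref{charts}. Over $Y\times\mathbb R$ consider the orthogonal projections
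$g_t\ii Pg_t$, where $g_t=\exp t(\tau-\tau^*)$. At $y$ we have
$Pg_t|_\Kk=S+t\tau+O(t^2)$. Divide this operator by $t$ on $\Ker S$, leaving it
unchanged on a complement. The result converges in norm to an isomorphism as
$t\to0$. So the boundary problem is invertible at $(y,t)$ for small $t\neq0$.
Any two rules agree at these points, hence at $(y,0)$ by continuity, and hence
at $y$ by pull-back.

\end{document}
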